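# Charge injection instability at electrodes of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the neutral state of a perfect insulator is unstable against charge injection, for smooth electrodes of any shape and a general field-dependent mobility. For weak diffusion the answer is given by the surface function $g=U[(\alpha-1)H-k]$. Here $U$ is the drift speed, $\alpha$ its nonlinearity exponent, $H$ the curvature and $k$ the contact parameter. If $g$ is positive somewhere, the growth rate is the top eigenvalue of a Schrödinger operator on the electrode, up to an error of the order of the diffusion constant. If $g$ is negative everywhere, the neutral state is stable, whatever the field enhancement. Under a growth condition on the mobility, instability implies that a charged steady state exists. For concentric electrodes we classify the symmetric steady states. None is charged below threshold, but charged states can coexist with a neutral state that has regained stability at high voltage. For constant mobility all charge decays, in every geometry and for every drive. This disproves the bistability conjectured for that case.

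## I. Introduction

The failure of a solid dielectric often begins at a protrusion of an electrode, where the field is enhanced and carriers enter the material [1]. Such defects have no symmetry. In this paper we find which property of their shape decides whether injection occurs.

The classical theory of space-charge-limited currents imposes injection through the boundary conditions [2]. Zeller and Schneider described it with a sharp mobility edge [3], and Hibma and Zeller measured its onset at a tip [4]. Christen showed that injection can be an instability of the neutral state [5]. For concentric electrodes and a power-law mobility, he computed the growth rate without diffusion and the threshold with diffusion. For constant mobility he conjectured bistability and a loss of global stability. He left other geometries as an open problem. The boundary conditions were discussed further in Ref. [6], but we know of no stability analysis beyond concentric electrodes.

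On the mathematical side, Chen and Lou [7] and Peng, Zhang and Zhou [8] found the small-diffusion limit of the principal eigenvalue for gradient drifts. The formula of Ref. [8] gives the leading term of our growth rate when the drift is a gradient, as it is for concentric electrodes. With a field-dependent mobility it is in general not a gradient, and the variational method of these papers is not available. Non-gradient drifts were treated in Ref. [9], in the plane and with Neumann conditions. Our reduction to a surface operator follows an idea that Pankrashkin and Popoff used for the self-adjoint Robin Laplacian [10], but the proof is different. Steady branches and restabilization at high voltage are known for gas discharges [11,12], where the carriers are produced by bulk ionization.

Section II states the model. Section III gives the stability criterion for arbitrary electrodes, and Sec. IV treats the charged steady states. Section V settles the conjecture on constant mobility. The longer estimates are in the appendix.

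## II. The model

The insulator fills a smooth bounded domain $\Omega$ in two or three dimensions. Its boundary consists of two disjoint, closed, connected electrodes. The anode $\Gamma_+$ has potential $\phi=V>0$ and the cathode $\Gamma_-$ has $\phi=0$. An example is a rounded needle inside a grounded vessel.

Absorbing the permittivity into the charge density $\rho$, the model of Ref. [5] reads

$$\partial_t\rho=D\Delta\rho-\nabla\cdot(|\rho|u),\qquad u=\mu(|E|)E,\qquad E=-\nabla\phi,\qquad \nabla\cdot E=\rho, \tag{1}$$

$$\partial_n\rho+k\rho=0\quad\text{on }\partial\Omega. \tag{2}$$

The normal $n$ points out of the insulator. The contact parameter $k\ge0$ is $-\kappa$ in the notation of Ref. [5], and we allow it to vary smoothly along the electrodes. Solutions are understood to be continuously differentiable in space and classical where $\rho\neq0$.

The mobility is smooth and positive for $|E|>0$, and the map $E\mapsto u$ has Hölder continuous first derivatives. For scalar $E$ we define the drift speed and the local nonlinearity exponent by

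$$U(E)=\mu(|E|)E,\qquad \alpha(E)=EU'(E)/U(E). \tag{3}$$

The power law $U=v(E/E_0)^\alpha$ with $\alpha\ge1$ is the case studied in Ref. [5].

The neutral state has $\rho=0$ and a harmonic potential $\phi_L$. We denote its field and drift by $E_L$ and $u_L$, and put $F=|E_L|$. By Hopf's lemma $F>0$ on the electrodes. The field may vanish in the bulk.

Near $\Gamma_+$, let $z$ be the distance from it, $\nu=\nabla z$, and $H=\nabla\cdot\nu$. On the electrode, $H$ is the sum of the principal curvatures and is positive where the metal is convex.

## III. Instability of the insulating state

A small positive charge obeys $\partial_t\rho=L\rho$ with condition (2), where

$$Lf=D\Delta f-\nabla\cdot(fu_L). \tag{4}$$

The eigenvalue $\lambda$ of $L$ with the largest real part is real and simple. Its eigenfunction $\rho_1$ and the adjoint eigenfunction are positive [13]. Negative charge is treated by exchanging the electrodes.

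The sign of $\lambda$ also decides the nonlinear problem. While $\rho$ is small in a Hölder norm, Schauder estimates keep $u$ and $\nabla\cdot u$ uniformly close to their neutral values. Multiples of $\rho_1e^{\lambda t/2}$ are then lower barriers for $\rho$ if $\lambda>0$ and upper barriers if $\lambda<0$. For $\lambda>0$, every small positive perturbation therefore leaves a fixed neighborhood of the neutral state. If $\lambda<0$ for both signs of charge, the barriers control $\sup|\rho|$ and parabolic regularity controls the Hölder norm. Small perturbations then decay exponentially.

Our main tool is Green's identity, which holds for any drift $u$:

$$\int_\Omega(wLf-fL^*w)=\int_{\partial\Omega}\big[Dw(\partial_nf+kf)-fBw\big], \tag{5}$$

$$L^*w=D\Delta w+u\cdot\nabla w,\qquad Bw=D\partial_nw+(Dk+u\cdot n)w .$$

Taking $w$ or $f$ to be the positive eigenfunction gives three comparison rules. In each, the trial function is nonnegative and not identically zero.

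1. If $Lf\ge\gamma f$ and $\partial_nf+kf\le0$, then $\lambda\ge\gamma$.
2. If $Lf\le\gamma f$ and $\partial_nf+kf\ge0$, then $\lambda\le\gamma$.
3. If $L^*w\le0$ and $Bw>0$, then $\lambda<0$.

On the anode $E_L=F\nu$. The equation $\nabla\cdot E_L=0$ gives the classical relation $\partial_zF=-HF$, and hence

$$\nabla\cdot u_L=\mu'(F)F\,\partial_zF=-(\alpha-1)UH\quad\text{on }\Gamma_+ . \tag{6}$$

Carriers leaving a convex electrode thus slow down and pile up if $\alpha>1$. Condition (2) opposes this at the rate $kU$. The net local rate is

$$g=U(F)\big[(\alpha(F)-1)H-k\big],\qquad G=\max_{\Gamma_+}g. \tag{7}$$

Let $\Delta_\Gamma$ be the Laplace–Beltrami operator of $\Gamma_+$, and let $\lambda_\Gamma$ be the largest eigenvalue of $D\Delta_\Gamma+g$.

**Result 1.** *Fix the geometry, the voltage, $\mu$ and $k$. If $G<0$, then $\lambda<0$ for all sufficiently small $D$. If $G>0$, then as $D\to0$*

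$$\lambda=\lambda_\Gamma+O(D). \tag{8}$$

The proof is in Appendices A and B. The Rayleigh quotient, with a trial function of width $D^{1/4}$ at a maximum of $g$, gives $G-C\sqrt D\le\lambda_\Gamma\le G$. So $G>0$ means instability for small $D$.

Suppose that $G>0$ is attained at a single point, where the Hessian of $g$ has eigenvalues $-\gamma_i<0$. The harmonic approximation [14] applied to $\lambda_\Gamma$ then yields

$$\lambda=G-\sqrt{D/2}\,\sum_i\sqrt{\gamma_i}+O(D). \tag{9}$$

The rate is set by the maximum of $g$, which need not be where the field is largest. For concentric electrodes $g$ is constant, and Eq. (8) recovers the diffusionless growth rate of Ref. [5], now with an error bound.

For the power law, $\lambda(V,D)=V^\alpha\lambda(1,DV^{-\alpha})$, so weak diffusion is equivalent to high voltage. *At fixed $D$, the neutral state is unstable at all sufficiently high voltages if*

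$$(\alpha-1)H>k \tag{10}$$

*at some point of either electrode. It is stable at all sufficiently high voltages if $(\alpha-1)H<k$ everywhere on both.* The field enhancement does not enter this criterion. For example, a tip with apex radius $a$ injects at high voltage whenever $ka<2(\alpha-1)$.

For Sec. IV we also need the threshold at finite $D$ for cylinders ($d=1$) and spheres ($d=2$). Let the anode have radius $r_1$ and the cathode radius $r_2>r_1$, and let $k$ be constant. For a contact field $E_1$, put $U_L(r)=U(E_1r_1^d/r^d)$ and $A(r)=D^{-1}\int_{r_1}^rU_L$. Define

$$w(r)=\int_r^{r_2}\frac{e^{-A(s)}}{Ds^d}\,ds+\frac{e^{-A(r_2)}}{r_2^d\,[U_L(r_2)+Dk]},\qquad N(E_1)=r_1^d\,[U(E_1)-Dk]\,w(r_1). \tag{11}$$

Then $L^*w=0$, with $Bw=0$ at $r_2$ and $Bw=(1-N)/r_1^d$ at $r_1$. By Eq. (5), $\lambda$ has the sign of $N-1$. The equation $N=1$ is the solvability condition of Ref. [5], written for a general mobility.

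We call $\mathcal I=\{E_1>0:N(E_1)>1\}$ the unstable set. Its infimum is the critical field $E_c$. The voltage of the neutral state with contact field $E_1$ is denoted by $V_L(E_1)$.

## IV. Charged steady states

We begin with arbitrary electrodes. Assume that for some $\mu_0>0$ and $\beta\ge1$,

$$\mu_0\le\mu(E)\le CE^{\beta-1}\quad\text{for }E\ge1, \tag{12}$$

where $\beta$ is arbitrary in two dimensions and $\beta<2$ in three. This includes every mobility edge that levels off at a finite mobility, however steep it is.

**Result 2.** *Under condition (12), if $\lambda>0$, then Eqs. (1) and (2) have a steady solution with $\rho>0$ at the same voltage. No smallness of $D$ or $\lambda$ is required.*

The proof is in Appendix C.

For concentric electrodes we can say more, and condition (12) is not needed. For the rest of this section let $\mu$ be nondecreasing and $k$ constant. With $Q=r^dE$, a radial steady state carrying the current $J$ satisfies

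$$J=r^d\big[|\rho|U(E)-D\rho'\big],\qquad Q'=r^d\rho,\qquad \rho'(r_1)=k\rho(r_1),\qquad \rho'(r_2)=-k\rho(r_2). \tag{13}$$

**Result 3.** *For $V>0$, every radial steady state with $\rho\not\equiv0$ has $\rho>0$. There is exactly one such state with contact field $E_1$ if $E_1\in\mathcal I$, and none otherwise. Its voltage $V(E_1)$ is continuous in $E_1$ and exceeds $V_L(E_1)$. The difference tends to zero at any endpoint of $\mathcal I$ where $N=1$.*

We first prove positivity. If $J=0$, then $\rho$ has no zero, and by the symmetry $(\rho,E,J)\to(-\rho,-E,-J)$ we may take $\rho>0$. The boundary conditions then give $E(r_1)\ge0\ge E(r_2)$, which contradicts $Q'>0$.

Now let $J>0$. At any zero of $\rho$ we have $\rho'<0$, so $\rho$ cannot vanish at a contact and can be negative only on an interval ending at $r_2$. Suppose there is such an interval. Equation (13) at $r_2$ gives $E(r_2)>0$. Since $Q'<0$ on the interval, $E$ is positive and decreasing there, and $Z=r^dU(E)=Q\mu(E)$ has $Z'<0$.

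Differentiating Eq. (13) shows that $h=r^d|\rho|'$ obeys

$$Dh'+U(E)h=-|\rho|Z'>0 .$$

At the left end of the interval $h\ge0$, so $h(r_2)>0$. This contradicts the boundary condition at $r_2$. Thus $J>0$ implies $\rho>0$, and Eq. (13) at $r_1$ gives $U(E_1)>Dk$ and $V>0$. By symmetry, $J<0$ implies $V<0$.

To count the solutions, fix $E_1$ with $U(E_1)>Dk$. Put $y=\rho/J$ and $y_+=\max(y,0)$, and consider for $J\ge0$ the initial value problem

$$Dy'=U(Q/r^d)\,y_+-r^{-d},\qquad Q'=Jr^dy_+, \tag{14}$$

$$y(r_1)=\frac{1}{r_1^d\,[U(E_1)-Dk]},\qquad Q(r_1)=r_1^dE_1 .$$

Once $y$ reaches zero it stays negative. Steady states therefore correspond exactly to the roots $J>0$ of $\Phi(J)=1$, where

$$\Phi(J)=r_2^d\,y(r_2)\,[U(E(r_2))+Dk].$$

System (14) is cooperative, so $y$ and $Q$ are nondecreasing in $J$, and $Q(r_2)$ is strictly increasing. Hence $\Phi$ is strictly increasing wherever it is positive, and the solution reaches $r_2$ for $J$ in an interval $[0,J_*)$.

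We claim that $\Phi\to\infty$ as $J\to J_*$. If $J_*$ is finite, then $y(r_2)\to\infty$. Otherwise $y$ would stay bounded, because $y'$ is bounded below, and the solution could be continued.

If $J_*=\infty$, note that $y\ge y(r_1)/2$ on a fixed initial interval, beyond which $Q\ge cJ$. For large $J$ this makes $U$ so large that $y$ never falls below $y(r_1)/2$. Again $\Phi\to\infty$.

A positive root thus exists if and only if $\Phi(0)<1$, and it is unique. Integrating Eq. (14) at $J=0$ shows that $\Phi(0)<1$ is equivalent to $y(r_1)<w(r_1)$, that is, to $N>1$.

Strict monotonicity makes the root continuous in $E_1$, with limit zero where $N=1$. Finally, $Q'>0$ gives $V(E_1)>V_L(E_1)$. This proves Result 3.

Two consequences follow. There is no radial charged steady state at or below the threshold voltage $V_L(E_c)$. Moreover, a steady space charge never screens the contact field down to $E_c$.

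Coexistence with a stable neutral state is nevertheless possible, because $\mathcal I$ can be bounded.

**Result 4.** *Take concentric spheres and the power law with $\alpha>1$. Let $kr_1$ exceed $2(\alpha-1)$ by a sufficiently small amount. Then $\mathcal I$ is nonempty and bounded for all $r_2\ge2r_1$, and the neutral state is stable for $V\ge V_1$, with $V_1$ independent of $r_2$. At least two charged steady states exist for every $V_1\le V<V_2(r_2)$, where $V_2(r_2)\to\infty$ as $r_2\to\infty$.*

The proof is in Appendix D. In this range the neutral state is locally stable but not globally stable. The space charge lowers the contact field back into the unstable set.

## V. The ac driven insulator

For constant mobility, Ref. [5] conjectured bistability on the basis of ac simulations, which showed rectifying charged states. The model does not have such states.

**Result 5.** *Let $\mu$ be constant. For any geometry, any $k\ge0$ and any voltage $V(t)$, every solution satisfies*

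$$\sup|\rho(t)|\le\frac{\rho_0}{1+\mu\rho_0t},\qquad \rho_0=\sup|\rho(0)|. \tag{15}$$

Without diffusion, this decay law along carrier paths is well known in corona physics [15]. What has to be shown is that diffusion and the contacts cannot defeat it.

Where $\rho>0$, Eq. (1) becomes

$$\partial_t\rho=D\Delta\rho-\mu E\cdot\nabla\rho-\mu\rho^2 .$$

Choose $\tilde\rho>\rho_0$ and $0<\tilde\mu<\mu$, and put $b(t)=\tilde\rho/(1+\tilde\mu\tilde\rho t)$. Suppose that $\rho$ reaches $b$ for a first time. At an interior point we would have $\dot b\le\partial_t\rho\le-\mu b^2<\dot b$, which is impossible.

The point must then lie on a contact. Near it, $\rho-b$ is a subsolution of $\partial_t-D\Delta+\mu E\cdot\nabla$, so the parabolic Hopf lemma gives $\partial_n\rho>0$. This contradicts Eq. (2). The same argument applies to $-\rho$. Letting $\tilde\rho\to\rho_0$ and $\tilde\mu\to\mu$ proves Eq. (15).

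The proof uses nothing about the field except $\nabla\cdot E=\rho$, so it holds for any external circuit. There are no charged steady states, periodic states or critical nuclei at constant mobility. The charged periodic states reported for this case in Ref. [5] cannot be solutions of Eqs. (1) and (2) in the absence of noise.

## VI. Conclusion

For weak diffusion, charge injection is decided by a local comparison of $(\alpha-1)H$ with $k$, for any smooth electrode shape. The growth rate follows from an eigenvalue problem on the electrode alone. Under condition (12), an unstable neutral state is always accompanied by a charged steady state.

The conjectured loss of global stability does not occur for constant mobility. It does occur for a nonlinear mobility, above the first threshold, where the neutral state has become stable again.

Several questions remain open. We have not treated the borderline case $G=0$, the dynamical stability of the charged states, or ac driving with a nonlinear mobility. Result 2 does not cover an unbounded power law with $\alpha\ge2$ in a general three-dimensional geometry. Charged steady states below threshold are excluded here only in the radial class.

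## Appendix

### A. The growth rate for $G>0$

Constants are independent of $D$.

*The surface mode.* Let $a>0$ solve $D\Delta_\Gamma a+ga=\lambda_\Gamma a$, with $\max a=1$. The Harnack and Schauder estimates on balls of radius $\sqrt D$ give

$$|\nabla a|\le CD^{-1/2}a,\qquad |\nabla^2a|\le CD^{-1}a,\qquad |\log a|\le CD^{-1/2}.$$

Label the points of a collar of $\Gamma_+$ by the foot point $s$ of their field line and the drift time $\tau\in[0,\tau_0]$. Then $u_L\cdot\nabla=\partial_\tau$, and the coordinates are orthogonal at $\tau=0$.

Put $b=\sqrt F\,a$ on $\Gamma_+$ and extend it constantly along field lines. Apply $\partial_z$ to $E_L\cdot\nabla b=0$ and use $\partial_zE_L=\nabla F$ on $\Gamma_+$. This gives $\partial_z^2b=-\nabla\log F\cdot\nabla b$, and therefore

$$\Delta b=\Delta_\Gamma b-\nabla\log F\cdot\nabla b=\sqrt F\,\Delta_\Gamma a+O(b)\quad\text{at }\tau=0 .$$

The coefficients of $\Delta$ change by $O(\tau)$ across the collar, so $D\Delta b/b=\lambda_\Gamma-g(s)+O(\tau+D)$.

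Now let $p=b\,e^{K\tau}$, where $K=kU(F)$ is evaluated at $s$. Orthogonality at $\tau=0$ gives $\nabla\log b\cdot\nabla(K\tau)=O(\tau D^{-1/2})$. Equation (6) gives $-\nabla\cdot(pu_L)/p=g(s)+O(\tau)$. Thus

$$Lp=[\lambda_\Gamma+O(\tau+D)]\,p,\qquad |\nabla p|\le CD^{-1/2}p,\qquad \partial_np+kp=0\ \text{ on }\Gamma_+ . \tag{A1}$$

*Lower bound.* Take $f=p\,h(\tau)$ with $h=(1-\tau^2/\delta^2)_+^3$ and $\delta<\tau_0$. This function satisfies Eq. (2), and

$$Lf=hLp-ph'\,[1+O(\sqrt D)]+Dph''|\nabla\tau|^2 .$$

We have $-h'\ge6\tau h/\delta^2$. We also have $h''\ge-C_\delta h$, because $h''\ge0$ for $\tau^2\ge\delta^2/5$. Hence, for small $D$,

$$Lf\ge(\lambda_\Gamma-C\tau+3\tau/\delta^2-C_\delta D)f .$$

Fix $\delta$ with $3/\delta^2\ge C$. Rule 1 gives $\lambda\ge\lambda_\Gamma-C_\delta D$.

*Upper bound.* Let $\chi(\tau)$ be a smooth cutoff, equal to 1 for $\tau\le\tau_0/2$ and to 0 near and beyond $\tau_0$. Put

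$$P=\chi\log p,\qquad Y=V-\phi_L,\qquad q(Y)=M(Y^2+D^{-1/2}Y^3),\qquad f=e^{P+q(Y)} .$$

Then $\partial_nf+kf=0$ on $\Gamma_+$ and $\partial_nf>0$ on $\Gamma_-$. Since $Y$ is harmonic with gradient $E_L$,

$$\frac{Lf}{f}=\frac{Le^P}{e^P}-q'\,U(F)F+D(q'^2+q'')F^2+2Dq'\,\nabla P\cdot E_L . \tag{A2}$$

Note that $Dq'=O(\sqrt D)$, $D\nabla P=O(\sqrt D)$ and $Dq''=M(2D+6\sqrt D\,Y)$. In the collar, $F$ is bounded below and $Y$ is comparable to $\tau$. For small $D$, the last three terms of Eq. (A2) therefore sum to at most $-cq'+C_MD$ there, with $c>0$ independent of $M$. We distinguish three regions.

- For $\tau\le\tau_0/2$, the first term is at most $\lambda_\Gamma+C(\tau+D)$, and $q'\ge2MY$. For large $M$ we get $Lf/f\le\lambda_\Gamma+C_MD$.
- For $\tau_0/2\le\tau\le\tau_0$, the first term is at most $CD^{-1/2}$, and $q'\ge c'MD^{-1/2}$. For large $M$ we get $Lf\le0$. We now fix $M$.
- Outside the collar, $P=0$ and $q'\ge c'D^{-1/2}$. Thus $Lf/f\le-\nabla\cdot u_L+CF^2-c'D^{-1/2}U(F)F+C\sqrt D$. The continuous function $\nabla\cdot u_L$ vanishes where $F=0$, so the first two terms sum to at most $G/2$ where $F\le\eta$, for some $\eta>0$. Where $F\ge\eta$, the third term dominates for small $D$.

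Since $\lambda_\Gamma\to G>0$, we have $Lf\le(\lambda_\Gamma+CD)f$ everywhere for small $D$. Rule 2 completes the proof of Eq. (8).

### B. Stability for $G<0$

Extend $k$ constantly along the normals. Choose $\eta>0$ such that $g+\eta U<0$ on $\Gamma_+$. Integrating along the normals, define

$$S=\int_0^z u_L\cdot\nu\,dz'-Mz^3,\qquad \psi=(k-\eta)z,\qquad W=e^{-S/D+\psi} .$$

On $\Gamma_+$ we have $\nabla S=u_L$ and $\Delta S=\nabla\cdot u_L$. The tangential parts of $u_L$ and $\nabla S$ are $O(z)$, uniformly in $M$. Hence

$$\nabla S\cdot(u_L-\nabla S)\ge3Mz^2(u_L\cdot\nu-3Mz^2)-Cz^2\ge0$$

for $M$ large and $z\le\delta$, with $\delta$ small. A direct calculation gives

$$\frac{L^*W}{W}=-\frac{\nabla S\cdot(u_L-\nabla S)}{D}-\Delta S+(u_L-2\nabla S)\cdot\nabla\psi+O(D).$$

On $\Gamma_+$ the second and third terms sum to $g+\eta U<0$. After decreasing $\delta$, we therefore have $L^*W\le0$ and $S\ge cz$ for $z\le\delta$ and small $D$. Moreover $BW=D\eta$ on $\Gamma_+$.

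Put $w=\chi W+D^2(1+\phi_L)$, where $\chi(z)$ falls smoothly from 1 to 0 on $[\delta/2,\delta]$. The cutoff adds to $L^*w$ an error of order $e^{-c\delta/(2D)}$, supported in the collar. It is absorbed by $D^2L^*\phi_L=-D^2U(F)F$, so $L^*w\le0$ in $\Omega$.

On $\Gamma_+$ we find $Bw=D\eta+O(D^2)$. On $\Gamma_-$ we find $Bw=D^2[U(F)+Dk-DF]$. Both are positive for small $D$, and rule 3 gives $\lambda<0$.

### C. Existence of a charged state

Let $\mathcal K$ be the cone of nonnegative functions in $C^{1/2}(\overline\Omega)$. For $\rho\in\mathcal K$, solve the Poisson equation at voltage $V$ and insert the resulting drift in Eq. (4). Let $\lambda[\rho]$ and $\psi[\rho]>0$ be the principal eigenvalue and eigenfunction, with $\int\psi=1$. In any fixed unit of time, define

$$T\rho=e^{\lambda[\rho]}\Big(\int_\Omega\rho\Big)\,\psi[\rho].$$

By Schauder estimates and the simplicity of the principal eigenvalue, $T:\mathcal K\to\mathcal K$ is continuous and compact. A nonzero fixed point has $\lambda[\rho]=0$ and is a positive steady state.

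We use the following cone theorem [13]. Such a map has a fixed point with $r<\|\rho\|<R$ if

- $\rho\ne T\rho+s\psi[0]$ for all $s\ge0$ when $\|\rho\|=r$, and
- $\rho\neq tT\rho$ for all $0<t\le1$ when $\|\rho\|=R$.

For small $r$ we have $\lambda[\rho]>0$, so $\int T\rho>\int\rho$ and the first condition holds.

For the second condition we bound all nonzero solutions of $\rho=tT\rho$. Such a $\rho$ is a positive eigenfunction for its own drift, with eigenvalue $\sigma=-\log t\ge0$.

The maximum principle gives $\phi\ge\phi_L\ge0$, and hence $E_n=E\cdot n\ge E_L\cdot n\ge-C$ on $\partial\Omega$. Take $w=\phi+c$ with $c=D/\mu_0$. Then

$$Bw=-DE_n+[Dk+U(E_n)](\phi+c)$$

is nonnegative for $E_n\ge1$ and bounded below otherwise. Equation (5) yields

$$c\sigma\int\rho+D\int\rho^2+\int\rho\,U(|E|)|E|\le C\int_{\partial\Omega}\rho . \tag{C1}$$

Next take a smooth $w$ with $0\le w\le\eta$ and $|\nabla w|\le1$, such that $w=0$ and $\partial_nw=-1$ on $\partial\Omega$. Using $U\le\eta U|E|+C_\eta$, Eq. (5) yields

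$$D\int_{\partial\Omega}\rho\le\eta\sigma\int\rho+\eta\int\rho\,U(|E|)|E|+C_\eta\int\rho . \tag{C2}$$

For small $\eta$, Eqs. (C1) and (C2) give $\sigma\int\rho+\int\rho^2\le C\int\rho$. Thus $\sigma$ and $\|\rho\|_{L^2}$ are bounded, and $E$ is bounded in $H^1(\Omega)$.

In three dimensions, $u$ is then bounded in $L^{6/\beta}(\Omega)$ and in $L^{4/\beta}(\partial\Omega)$, with $6/\beta>3$ and $4/\beta>2$. In two dimensions it is bounded in every $L^p$ with $p<\infty$, both in $\Omega$ and on $\partial\Omega$.

The exponents exceed the dimensions of $\Omega$ and $\partial\Omega$, respectively. This is the condition under which the De Giorgi–Moser estimate for the linear conormal problem bounds $\sup\rho$ by $\|\rho\|_{L^2}$ [16]. Hence $\rho$ is bounded, and so are $E$ and $u$. The linear $W^{1,p}$ estimates then bound $\rho$ in $C^{1/2}$. The second condition holds for large $R$, and Result 2 follows.

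### D. Coexistence

Choose units with $r_1=D=1$ and $U=E^\alpha$. Put $\Lambda=E_1^\alpha$ and $m=2(\alpha-1)$. Then $A=\Lambda(1-r^{-m-1})/(m+1)$.

Write $w(1)=R_0+R_1$ with $R_0=\int_1^2e^{-A}r^{-2}dr$. For $k\ge m$ we have $0<R_1\le Ce^{-c\Lambda}$, uniformly in $r_2\ge2$. With $A$ as the integration variable, Watson's lemma gives

$$\Lambda R_0=\int_0^{A(2)}e^{-A}\Big[1-\frac{(m+1)A}{\Lambda}\Big]^{-m/(m+1)}dA=1+\frac m\Lambda+\frac{m(2m+1)}{\Lambda^2}+O(\Lambda^{-3}).$$

Therefore, uniformly in $r_2$,

$$N=1+\frac{m-k}{\Lambda}+\frac{m(2m+1-k)}{\Lambda^2}+O(\Lambda^{-3}). \tag{D1}$$

For $k=m$ the coefficient of $\Lambda^{-2}$ is positive. So there is a $\Lambda_*=E_*^\alpha$ with $(\Lambda_*-k)R_0>1$. This inequality persists for $k$ slightly larger than $m$, and we fix such a $k$. Then $E_*\in\mathcal I$ for all $r_2\ge2$.

By Eq. (D1), $N<1$ for $E_1\ge V_1$, with some $V_1$ independent of $r_2$. Since $V_L(E_1)<E_1$, we have $\lambda<0$ for $V\ge V_1$. Negative charge is also damped: take $f=1$ in Eq. (5) with the drift $-u_L$, and use $\nabla\cdot u_L<0$.

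Put $V_2=V(E_*)$. On the component of $\mathcal I$ containing $E_*$, the function $V(E_1)$ is continuous, and its limits at both ends are smaller than $V_1$. It thus takes every value in $[V_1,V_2)$ at least twice. It remains to show that $V_2\to\infty$.

At $J=0$ and $E_1=E_*$, the solution of Eq. (14) has $y(2)<0$, because $y(1)<R_0$. By continuity, the steady current satisfies $J\ge J_0>0$, with $J_0$ independent of $r_2$.

Suppose that $V_2\le C$ along a sequence $r_2\to\infty$. Since $Q$ increases,

$$\frac{Q(r)}{2r}\le\int_r^{2r}E\,dr'\le C\qquad(r\le r_2/2). \tag{D2}$$

Thus $E\le2C/r$, and $\int_1^{r_2/2}E^\alpha dr\le C'$ because $\alpha>1$. Now integrate the first of Eqs. (14) backwards from $r_2/2$, where $y>0$. This gives $y(r)\ge e^{-C'}/(2r)$ for $r\le r_2/4$.

The second of Eqs. (14) then gives $Q(r_2/4)\ge cJ_0r_2^2$ for large $r_2$. This contradicts Eq. (D2) and proves Result 4.
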